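\documentclass[oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\D}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Galois Groups of Trinomials with Arbitrary Fixed Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix nonzero integers $a,b$. We determine the Galois group of $x^n+ax^k+b$ over $\Q$ for all large $n$ and all $k$ coprime to $n$, except when $b=1$ and $32\mid\gcd(a,n)$. The group is as large as the cyclotomic factor permits. This extends a theorem of Garmi from finitely many pairs $(a,b)$ with $|ab|\le5$ to coefficients of any size. With no exception on $(a,b)$, we also prove that for large $n$ the Galois group contains a transposition and the non-cyclotomic factor is irreducible over any given number field.
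\end{abstract}

\section{Introduction}
Let $a,b$ be nonzero integers and let $f=x^n+ax^k+b$, where $0<k<n$ and $\gcd(n,k)=1$. Write $\zeta_j$ for a primitive $j$-th root of unity. Our main result is the following.

\begin{theorem}\label{thm:main}
If $b=1$, assume that $32\nmid\gcd(a,n)$ or that $k\in\{1,n-1\}$. Then, as soon as $n$ exceeds a constant depending only on $a$ and $b$,
\[
\Gal(f)\cong\begin{cases}
S_{n-2}\times S_2&\text{if }f(\zeta_3)f(\zeta_6)=0,\\
S_{n-1}&\text{if }f(1)f(-1)=0,\\
S_n&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Garmi \cite{Gar} proved this for $|ab|\le3$ and for the pairs with $|ab|\in\{4,5\}$ other than $(\pm4,-1)$ and $(\pm5,-1)$. In most of those cases the bound on $n$ in \cite{Gar} is explicit, whereas we have not computed ours. We expect the assumption for $b=1$ to be unnecessary, but we could not remove it; see Remark~\ref{rem:left}.

Two ingredients of the proof hold for every pair $(a,b)$. Let $f_0$ be $f$ with its cyclotomic factors removed.

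\begin{theorem}\label{thm:irr}
Let $K$ be a number field. If $n$ is large in terms of $a$, $b$ and $K$, then $f_0$ is irreducible over $K$.
\end{theorem}

\begin{theorem}\label{thm:transp}
If $n$ is large in terms of $a$ and $b$, then some prime $p\nmid ab$ divides $\disc f$ to an odd power, and $\Gal(f)$ contains a transposition.
\end{theorem}

We single out two classical families covered by Theorem~\ref{thm:main}. The second arises from $x^n-(c+1)x^{n-1}+c$.

\begin{corollary}
If $|ab|>1$ and $|a|-|b|\ne\pm1$, then $x^n+ax+b$ has Galois group $S_n$ for all large $n$. For every integer $c\ge1$, the polynomial $x^{n-1}-c(x^{n-2}+\dots+x+1)$ has Galois group $S_{n-1}$ for all large $n$.
\end{corollary}

Before \cite{Gar}, Osada \cite{Osa} and Cohen, Movahhedi and Salinier \cite{CMS} gave criteria for an irreducible trinomial to have a large Galois group. These rest on conditions, such as coprimality, that tie the coefficients to the exponents. Irreducibility for fixed coefficients and large degree goes back to Ljunggren \cite{Lju} and Schinzel \cite[Chapter 6]{Sch}. Their method works over totally real and CM fields, and the point of Theorem~\ref{thm:irr} is that $K$ is arbitrary.

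\subsection{Proof Overview}
As in \cite{Osa,Gar}, inertia at a prime not dividing $ab$ acts trivially or by a transposition. Garmi deduced that the only possible obstruction is a subfield $K\ne\Q$ of $\Q[x]/(f_0)$ that is unramified away from $ab$. For small $|ab|$ he listed the candidates and excluded them one at a time. In general no such list is available.

Theorem~\ref{thm:transp} shows that $K$ is a proper subfield, so it comes from a system of blocks of roots. Theorem~\ref{thm:irr} excludes any fixed $K$, and what remains is to bound $[K:\Q]$. Both the exclusion and the bound use the fact that all blocks are distributed alike at every place. We prove this in Section~\ref{sec:local}, with the regularized energy of Favre and Rivera-Letelier \cite{FRL}. Section~\ref{sec:global} proves Theorems~\ref{thm:irr} and~\ref{thm:transp}, and Section~\ref{sec:proof} bounds $[K:\Q]$.

\subsection{Tools and conventions}
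We write $h$ for the absolute logarithmic height and $\rd$ for the root discriminant, and normalize $v_p(p)=1$. We use the following results.
\begin{itemize}
\item[(T1)] \cite[Th\'eor\`eme 3]{BL}. Let $\xi_1,\xi_2$ be multiplicatively independent elements of a field of degree at most $2$, with $v_p(\xi_i-1)>0$. For integers $0<|b_1|,|b_2|\le H$,
\[
v_p(\xi_1^{b_1}\xi_2^{b_2}-1)\ll\frac{\log^2(pH)}{\log^4p}\prod_{i=1,2}\max\{h(\xi_i),\log p\},
\]
with an absolute implied constant.
\item[(T2)] In a number field of degree $D$, a nonzero element of infinite order has height $\gg D^{-1}(\log3D)^{-3}$ \cite{Dob}. Two multiplicatively independent elements satisfy $h(\alpha)h(\alpha')\gg D^{-1}(\log3D)^{-36}$. This is a theorem of Amoroso and David, in the form of \cite[Corollary 1.6]{AV}.
\item[(T3)] Number fields with $\rd\le22.3$ have bounded degree \cite{Odl}.
\item[(T4)] If the different of a number field $K$ divides an integer $t\ge1$, then every $x\in K^\times$ of infinite order has $h(x)>1/(10t)$. This is a special case of \cite[Theorem 1.2]{JT}, which is deduced there from OpenAI's absolute spectral height theorem. According to \cite{JT}, Chen independently obtained the same inequality with a smaller constant.
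\end{itemize}
Unlike the others, (T4) rests on recent preprints. We use it only in Lemma~\ref{lem:small}. Thus Theorems~\ref{thm:irr} and~\ref{thm:transp} do not depend on it. Neither does Theorem~\ref{thm:main} when $|ab|\le22$, when $\min(k,n-k)\ge(\log n)^{200}$, when $b=-1$, or when $b=1$ and $32\nmid\gcd(a,n)$.

For $|ab|=1$, Theorem~\ref{thm:main} is in \cite{Gar}, and Theorem~\ref{thm:irr} follows because large alternating groups are simple. Except in Section~\ref{sec:disc}, we therefore assume $|ab|>1$. Throughout, $n$ is large, and implied constants may depend on $a$ and $b$.

Put $l=n-k$. For a root $\alpha$ of $f$ put $X=\alpha^n$, $Y=\alpha^k$ and
\begin{equation}\label{eq:theta}
\theta=\alpha f'(\alpha)=nX+kaY=-laY-nb=lX-kb.
\end{equation}
Note that $\alpha=X^sY^t$ for some integers $|s|,|t|\le n$. If $\theta=0$, then $X$ and $Y$ are rational, so $\alpha$ is an integer with $\alpha^n=kb/l$. This is impossible for large $n$, so $f$ is separable.

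Suppose $f(\zeta)=0$ for a root of unity $\zeta$. Then $|a|\ne|b|$, since otherwise $a$ would divide $\zeta^n$. The triangle inequality now forces $\zeta^n,\zeta^k\in\{\pm1\}$, so $\zeta=\pm1$, and only one sign can occur. Hence $N=\deg f_0$ is $n$ or $n-1$, and our goal is $\Gal(f_0)=S_N$.

Finally, every root satisfies
\begin{equation}\label{eq:size}
(1+|a|)^{-1/k}\le|\alpha|\le(|a|+|b|)^{1/l},\qquad 0\le v_p(\alpha)\le v_p(b)/k,
\end{equation}
and $\prod_\alpha\max(1,|\alpha|)\le1+|a|+|b|$.

\section{Local Analysis}\label{sec:local}
\subsection{The derivative}
Call a root \emph{exceptional} at $p$ if $v_p(\theta)>\max\{v_p(X),v_p(aY),v_p(b)\}$. The next lemma is a version of Garmi's count of magnetic roots.

\begin{lemma}\label{lem:exc}
At most $|ab|$ roots are exceptional at $p$, and at most two if $p\nmid ab$.
\end{lemma}
\begin{proof}
At most one of $n,k,l$ is divisible by $p$. So at an exceptional root, the two terms in each expression of \eqref{eq:theta} cancel to leading order. That is, $X$ and $Y$ agree with $kb/l$ and $-nb/(la)$ up to principal units. All exceptional roots therefore agree with a single rational number up to principal units.

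In particular $v_p(\alpha)\in\Z$, and $nv_p(\alpha)=v_p(kb/l)$ forces $v_p(\alpha)=0$. It follows that $v_p(k)=0$, $v_p(l)=v_p(b)$ and $v_p(n)=v_p(a)$. The exceptional roots all reduce to the same nonzero root of $f$ modulo $p$. Its multiplicity is $p^{v_p(a)}$ if $p\mid a$, and $p^{v_p(b)}$ if $p\mid b$. If $p\nmid ab$ it is $2$, because $(x\frac d{dx})^2f(\alpha)=nlX+k\theta$ is a unit.
\end{proof}

If $p\nmid ab$, the non-exceptional roots are simple modulo $p$. This gives the following known fact.

\begin{corollary}\label{cor:inertia}
An inertia group at $p\nmid ab$ acts on the roots trivially or by one transposition.
\end{corollary}

We will also use that the different $\mathfrak D_\alpha$ of $\Q_p(\alpha)$ divides $f'(\alpha)$, so that $v_p(\mathfrak D_\alpha)\le v_p(\theta)$.

\subsection{Separation of the roots}
Fix a divisor $e$ of $n$ and put $z_\alpha=\alpha^e$. For each place $\nu$ of $\Q$ choose an extension $|\cdot|$ to $\Qb$. Set
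\[
M_\alpha=\max\{|X|,|aY|,|b|\},\qquad r_\alpha=c_\nu\,\frac{|z_\alpha|\,|\theta|\,|aY|}{M_\alpha^2},
\]
where $c_\infty=n^{-10}$ and $c_\nu=1$ for finite $\nu$. Then $r_\alpha\le|z_\alpha|$ for finite $\nu$, and $r_\alpha\le2n^{-9}|z_\alpha|$ for $\nu=\infty$.

\begin{lemma}\label{lem:sep}
For distinct roots, $|z_\alpha-z_{\alpha'}|\ge r_\alpha$ if $\nu$ is finite, and $|z_\alpha-z_{\alpha'}|>2r_\alpha$ if $\nu=\infty$.
\end{lemma}
\begin{proof}
Suppose not, and put $\lambda=|\theta|/M_\alpha$. Let $X',Y'$ correspond to $\alpha'$. We have $X'/X=(z_{\alpha'}/z_\alpha)^{n/e}$ and $a(Y'-Y)=X-X'$. Write $\alpha'=\alpha(1+t)$, and recall that $1+t$ is a monomial in $X'/X$ and $Y'/Y$ with exponents at most $n$ in absolute value.

At a finite place, $|X'/X-1|$ and $|Y'/Y-1|$ are less than $\lambda\le1$, so $0<|t|<\lambda$. But $0=f(\alpha')$ differs from $\theta t$ by at most $M_\alpha|t|^2$, a contradiction.

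At infinity, $\lambda\le2n$ and both quantities are $O(n^{-9}\lambda)$, so $0<|t|\ll n^{-8}\lambda$. This contradicts $0=\theta t+O(n^2M_\alpha|t|^2)$.
\end{proof}

\subsection{Comparison of blocks}
By a \emph{block system} we mean a Galois-stable partition of the roots of $f_0$ into $d\ge2$ sets $B_1,\dots,B_d$ of the same size $m$. Put $\beta_i=\prod_{\alpha\in B_i}\alpha$. Let $\xi=\alpha$ if $k\le n/2$, and $\xi=1/\alpha$ otherwise. By \eqref{eq:size}, $b^{2/n}\xi$ is an algebraic integer, and $|\xi|\le\exp(C/n)$ in $\mathbb C$ for some $C=C(a,b)$.

\begin{proposition}\label{prop:energy}
Let $B_i\neq B_{i'}$ be two blocks, and let $\chi=1_{B_i}-1_{B_{i'}}$.
\begin{enumerate}
\item The sums $\delta_j=\sum_\alpha\chi(\alpha)\xi^j$ satisfy $\sum_{j\le n}|\delta_j|^2/j\ll dn\log n$ in every complex embedding.
\item $h(\beta_i/\beta_{i'})^2\ll d\log n/\min(k,l)$.
\item Let $e\mid n$ and $\omega=\pm1$. Suppose that no $|\alpha^e-\omega|_p$ lies in the interval $(t_1,t_2)$, where $0<t_1<t_2$. Then the sum of $\chi(\alpha)$ over the roots with $|\alpha^e-\omega|_p\le t_1$ is $O\bigl(1+\sqrt{dn\log n/\log(t_2/t_1)}\bigr)$.
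\end{enumerate}
\end{proposition}
\begin{proof}
Define
\[
I_\nu=-\sum_{\alpha\ne\alpha'}\chi(\alpha)\chi(\alpha')\log|z_\alpha-z_{\alpha'}|-\sum_\alpha\chi(\alpha)^2\log r_\alpha .
\]
Let $\nu$ be finite. For a closed disk $\Delta$ of radius $t$, let $\chi_t(\Delta)$ be the sum of $\chi(\alpha)$ over the roots with $z_\alpha\in\Delta$ and $r_\alpha\le t$. Expanding the square, and using Lemma~\ref{lem:sep} and $\sum\chi(\alpha)=0$, gives
\begin{equation}\label{eq:fin}
I_\nu=\int_0^\infty\sum_\Delta\chi_t(\Delta)^2\,\frac{dt}t\ge0.
\end{equation}
The condition $r_\alpha\le t$ removes at most one root from $\Delta$, and removes none if $0\in\Delta$.

For $\nu=\infty$, spread the mass $\chi(\alpha)$ uniformly on the circle of radius $r_\alpha$ about $z_\alpha$. These circles bound disjoint disks, so $I_\infty$ is the logarithmic energy of a measure of total mass zero. Hence $I_\infty\ge0$. By Green's formula and Cauchy--Schwarz,
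\begin{equation}\label{eq:inf}
\Bigl|\sum\chi(\alpha)\phi(z_\alpha)\Bigr|^2\le\frac{I_\infty}{2\pi}\int|\nabla\phi|^2
\end{equation}
for every real Lipschitz function $\phi$ on the Riemann sphere that is harmonic in these disks.

Now sum $I_\nu$ over all ordered pairs of distinct blocks and all $\nu$. The differences $z_\alpha-z_{\alpha'}$ combine into a nonzero rational number, as do the products $z_\alpha\theta aY$. By the product formula the total is
\[
2(d-1)\Bigl(10N\log n+2\sum_\nu\sum_\alpha\log M_\alpha\Bigr)\ll dn\log n.
\]
Every summand is nonnegative, so $I_\nu\ll dn\log n$ for every pair of blocks and every absolute value on $\Qb$.

For (1), take $e=1$. Let $\phi=\operatorname{Re}\sum_{j\le n}\overline{\delta_j}\,\xi^j/j$ on $|\xi|\le\exp((C+1)/n)$, and extend it by reflection in the boundary circle. Its Dirichlet integral is $\ll\sum_{j\le n}|\delta_j|^2/j$, so \eqref{eq:inf} gives the claim.

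For (2), take $e=n$. By \eqref{eq:size}, the numbers $\log|z_\alpha|$ lie in an interval of length $O(n/\min(k,l))$. At infinity, apply \eqref{eq:inf} to a truncation of $\log|z|$. At a finite place, apply Cauchy--Schwarz to the disks about $0$ in \eqref{eq:fin}. In both cases
\[
n^2\log^2|\beta_i/\beta_{i'}|\ll I_\nu\, n/\min(k,l).
\]
Only $\infty$ and the primes dividing $b$ contribute to the height, so (2) follows.

For (3), keep only the disks about $\omega$ with $t_1<t<t_2$ in \eqref{eq:fin}.
\end{proof}

\section{Global Implications}\label{sec:global}
\subsection{Irreducibility}
We will lift identities from one variable to two. Each ring $\Qb[S^{\pm1/w},T^{\pm1/w}]$ is factorial. In it, a linear polynomial in $S,T$ with three nonzero coefficients is prime, because Fermat curves are irreducible. The first lemma is the argument of Ljunggren and Schinzel, which we include in order to have it uniformly over $\Qab$.

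\begin{lemma}\label{lem:ab}
The polynomial $f_0$ is irreducible over $\Qab$. In particular $h(\alpha)\ll1/n$.
\end{lemma}
\begin{proof}
Suppose $f=g_1g_2$ over $\Qab$, where each $g_i$ is monic and vanishes at a root of $f_0$. Let $\dagger$ conjugate the coefficients and invert the variables. Then $\tilde f=g_1g_2^\dagger=\sum c_ix^{e_i}$ satisfies $\tilde f\tilde f^\dagger=ff^\dagger$, so $\sum c_i\overline{c_i}=1+a^2+b^2$. Each nonzero $c_i\overline{c_i}$ is a totally positive algebraic integer. Averaging over conjugates shows that $\tilde f$ has at most $1+a^2+b^2$ terms.

Consider all the relations $e_i-e_j=e_{i'}-e_{j'}$ and $e_i-e_j=sn+tk$, with $s,t\in\{0,\pm1\}$, that hold. Regard them as linear equations in the $e_i$, $n$ and $k$. There are finitely many possible solution spaces. The projection of ours to the last two coordinates contains the large primitive vector $(n,k)$, so it is all of $\Q^2$. Choose a linear section through the given solution, and write it as $e_i=s_in+t_ik$ with $s_i,t_i\in\Q$.

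Then $\tilde F=\sum c_iS^{s_i}T^{t_i}$ satisfies $\tilde F\tilde F^\dagger=FF^\dagger$, where $F=S+aT+b$. So $\tilde F$ is a unit times $F$ or $F^\dagger$. Specializing, we find that some $g_i^\dagger$ is a monomial times $g_i$.

Hence $f(1/\alpha)=0$ for some root $\alpha$ of $f_0$. The point $(X,Y)$ then lies on the line $X+aY+b=0$ and on the conic $Y+aX+bXY=0$. These meet in at most two points, which do not depend on $n$ or $k$. So $\alpha$ has degree at most $2$, is not a root of unity, and has $nh(\alpha)=h(X)\ll1$. This is impossible for large $n$.
\end{proof}

\begin{lemma}\label{lem:witt}
Let $u_j=\sum_i\chi_i\xi_i^j$, with $\chi_i\in\Z$ and algebraic integers $\xi_i$. Then $u_{pj}\equiv u_j^p\pmod p$ for every prime $p$. If $u_{j'}=0$ for all proper divisors $j'$ of $j$, then $j$ divides $u_j$.
\end{lemma}
\begin{proof}
The first claim is clear. For the second, write $\prod_i(1-\xi_ix)^{\chi_i}=\prod_j(1-w_jx^j)$ with algebraic integers $w_j$. Then $u_j=\sum_{j'\mid j}j'w_{j'}^{j/j'}$. By induction $w_{j'}=0$ for the proper divisors $j'$, so $u_j=jw_j$.
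\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
We may assume that $K$ is Galois, with group $\Gamma$. In this proof constants may depend on $K$, and $\|\cdot\|$ is the largest absolute value of a conjugate.

Suppose $f_0$ is reducible over $K$. Its irreducible factors give a block system with $d\le|\Gamma|$. By Lemma~\ref{lem:ab}, some $\tau$ in the commutator subgroup of $\Gamma$ moves $B_1$. Form $\chi$ and $\delta_j\in K$ from the blocks $B_1$ and $\tau B_1$. By Proposition~\ref{prop:energy},
\begin{equation}\label{eq:l2}
\sum_{j\le n}\|\delta_j\|^2/j\ll n\log n.
\end{equation}
Let $\D$ be the set of $j\le n$ such that $\delta_j\ne0$ but $\delta_{j'}=0$ for all proper divisors $j'$ of $j$. It is nonempty by Newton's identities. Every $j\le n$ with $\delta_j\neq0$ has a divisor in $\D$. For $j\in\D$, Lemma~\ref{lem:witt} applied to the numbers $b^{2/n}\xi$ shows that $b^2\delta_j/j$ is a nonzero algebraic integer. So \eqref{eq:l2} gives
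\begin{equation}\label{eq:D}
\sum_{j\in\D}j\ll n\log n.
\end{equation}
Put $j_0=\min\D$, $P=n/j_0$ and $\eta=1/40$. Then $|\D|\ll P\log n$.

\medskip\noindent\emph{Step 1: $P\ge n^\eta$.}
Suppose not. Put $k'=\max(k,l)$. Taking the product over all roots of $f$, write
\[
f^*=\prod(1-\xi x)=1+a'x^{k'}+b'x^n,\qquad A=f^*\sum_{j\ge1}\delta_jx^j,\qquad\Theta=x\,\frac{df^*}{dx}.
\]
Then $A$ is a polynomial of degree at most $n$, and $A(1/\xi)=-\chi(\alpha)\Theta(1/\xi)$. Only $O(P^2\log n)$ of the $\delta_j$ with $j\le n$ are nonzero, so $A$ has at most $n^{3\eta}$ terms.

Fix $j\in\D$. By Lemma~\ref{lem:witt}, $\delta_{pj}\ne0$ unless $p$ is one of the $O(\log n)$ primes dividing $b$ or the norm of $b^2\delta_j$. Expand $A/f^*$ as a power series. For each remaining prime $p\le n^{4\eta}$, we see that $pj$ is an exponent of $A$ plus $sn+tk'$, with $0\le s,t\le2n^{4\eta}$. Two primes $p\ne p'$ must use the same exponent of $A$. Therefore $(p-p')j=sn+tk'$ with $|s|,|t|\le2n^{4\eta}$.

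It follows that every exponent of $A$ is $sn+tk'$ for some $(s,t)\in\Q^2$ of size $O(n^{5\eta})$, with common denominator at most $n^{4\eta}$. Replacing $x^{sn+tk'}$ by $S^sT^t$ lifts $A$ to $\tilde A$. Lift $f^*$ and $\Theta$ to linear polynomials $F$ and $\tilde\Theta$.

We have $A^3-A\Theta^2=f^*U$ with $\deg U\le2n$. Each exponent of $U$ is an exponent of $A^3$ or $A\Theta^2$ plus $sn+tk'$, with $0\le s,t\le4$. Use this to lift $U$ to $\tilde U$. The exponents in $\tilde A^3-\tilde A\tilde\Theta^2-F\tilde U$ have size $O(n^{5\eta})$ and denominator at most $n^{12\eta}$. If two distinct ones had the same specialization, we would obtain a nonzero integer vector of size $O(n^{29\eta})$ orthogonal to the primitive vector $(n,k')$. This is impossible.

So $\tilde A^3-\tilde A\tilde\Theta^2=F\tilde U$. As $F$ is prime, it divides $\tilde A-c\tilde\Theta$ for some $c\in\{0,\pm1\}$. Specializing shows that $\chi$ is constant, a contradiction.

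\medskip\noindent\emph{Step 2: Let $j\in\D$ and $P^{0.8}\le Q\le n/(2j)$. There are $\gg Q/\log n$ primes $p\in[Q,2Q]$ such that $p\nmid j$ and $p\mid j'\mid pj$ for some $j'\in\D$.}

Put $\gamma=b^2\delta_j/j\in\mathcal O_K$. It is nonzero and of the form $y-\tau y$, so $\tau\gamma\ne\gamma$. Since $\tau$ is a product of commutators, there is $\sigma\in\Gamma$ for which $\rho^{-1}\sigma\rho(\gamma)$ is not independent of $\rho\in\Gamma$.

As $\omega$ runs over an integral basis of $K$, the numbers
\[
\lambda=\sum_{\rho\in\Gamma}\rho(\omega)\,\sigma\rho(\gamma)
\]
are not all rational. Otherwise they would equal $\Tr(\omega y)$ for a single $y\in K$, and then $\rho(y)=\sigma\rho(\gamma)$ for every $\rho$. Fix $\omega$ with $\lambda\notin\Q$, and note that $\|\lambda\|\ll n$.

By Chebotarev's theorem, $\gg Q/\log n$ primes $p\in[Q,2Q]$ with $p\nmid bj$ lie below an unramified prime $\fp$ of $K$ with Frobenius $\sigma$. Call such a prime \emph{free} if $\delta_{pj''}=0$ for every proper divisor $j''$ of $j$. If $p$ is not free, some $j'\in\D$ divides such a $pj''$. It cannot divide $j''$, so $p\mid j'\mid pj$. Hence it suffices to show that $O(Q^{0.9}\log n)$ primes are free.

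For a free prime $p$, Lemma~\ref{lem:witt} applied to the numbers $(b^{2/n}\xi)^p$ shows that $y_p=b^2\delta_{pj}/j$ lies in $\mathcal O_K$. Also $y_p\equiv\gamma^p\pmod p$, so
\[
\Tr(\omega y_p)\equiv\lambda\pmod\fp .
\]
By \eqref{eq:l2}, $\sum_p\|y_p\|^2\ll PQ\log n$. So $\|y_p\|>Q^{0.9}$ for only $O(Q^{0.45}\log n)$ free primes. For the others, $t=\Tr(\omega y_p)$ is an integer of size $O(Q^{0.9})$, and $p$ divides the norm of $t-\lambda$. This norm is nonzero and at most $n^{O(1)}$, so each $t$ accounts for $O(\log n)$ primes. This proves Step 2.

\medskip\noindent\emph{Step 3.}
Apply Step 2 to $j_0$ with $Q=P^{0.95}$. We get $\gg P^{0.95}/\log n$ primes $p_1$, and elements $j_1\in\D$ with $p_1\mid j_1\mid p_1j_0$. Different primes give different $j_1$. By \eqref{eq:D} and Step 1, at least half of them satisfy $j_1\le j_0P^{0.06}$.

Apply Step 2 to each such $j_1$ with $Q=P^{0.8}$. We get $\gg P^{0.8}/\log n$ primes $p_2$, and elements $j_2\in\D$ with $p_2\mid j_2\mid p_2j_1$. Since $j_2\ge j_0$, we have $p_2j_1/j_2\le2P^{0.86}<p_1$. Hence $p_1p_2\mid j_2$.

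An element of $\D$ is divisible by $O(\log^2n)$ products $p_1p_2$. Therefore $|\D|\gg P^{1.75}/\log^4n$, which contradicts $|\D|\ll P\log n$.
\end{proof}

\subsection{The discriminant}\label{sec:disc}
We use the geometry of numbers to reduce to two logarithms, in the spirit of \cite{BB}. The device of adding auxiliary primes, in order to handle a large $p$, is due to Stewart \cite{Ste}.

\begin{proof}[Proof of Theorem~\ref{thm:transp}]
By \cite{Swa}, $\disc f=\pm b^{k-1}(A_1-A_2)$, where $A_1=n^nb^l$ and $A_2=(-1)^nk^kl^la^n$. A prime dividing $\disc f$ to an odd power ramifies in the splitting field. So the second assertion follows from the first and Corollary~\ref{cor:inertia}, whose proof did not use $|ab|>1$.

Suppose that $A_1-A_2=cy^2\ne0$ with $c\mid ab$. Write $cA_1=\Delta t^2$ with $\Delta$ squarefree, so that $\Delta\mid nab$. Let $F=\Q(\sqrt\Delta)$, with conjugation denoted by a prime. If $\Delta=1$, read $F=\Q\times\Q$ and identify its elements of norm one with $\Q^\times$. Put
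\[
\gamma=cy+t\sqrt\Delta,\qquad\eta=\gamma/\gamma'\neq1.
\]
Then $\gamma\gamma'=-cA_2$ and $h(\eta)\ll n\log n$.

Since $n\nmid a$, there is a prime $p$ with $v_p(n)>v_p(a)$. For any such prime, $v_p(A_1)\ge v_p(A_2)+n$. Hence at every place above $p$,
\begin{equation}\label{eq:close}
v_p(\eta-1)\ge n/2.
\end{equation}
In particular $\eta$ is not a root of unity. We are in \emph{Case I} if we can choose $p$ with $p\le n^{1/4}$ or $p\mid\Delta$. Otherwise we are in \emph{Case II}, where $p>n^{1/4}$ and $\Delta\mid ab$.

Fix a finite set $\Sigma$ of primes, depending only on $a$ and $b$. It should contain the divisors of $2ab$, and three split primes for each squarefree $\Delta\mid ab$. A prime outside $\Sigma$ that divides $kl$ is coprime to $\gamma-\gamma'$. So it splits, and exactly one prime above it divides $\gamma$. Consequently the part of $(\gamma)$ prime to $\Sigma$ is $\fa^k\mathfrak b^l$, where the norms of $\fa$ and $\mathfrak b$ divide $k$ and $l$.

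Let $\fa_1,\fa_2,\dots$ consist of the nontrivial ideals among $\fa,\mathfrak b$, together with one prime above each split prime of $\Sigma\setminus\{p\}$. Fix $\fp\mid p$. Let $\Lambda$ be the group of elements $\xi$ of norm one such that
\[
(\xi)=\prod_i(\fa_i/\fa_i')^{x_i}\quad\text{for some }x_i\in\Z,\qquad\xi\equiv1\pmod\fp .
\]
It contains $\eta$. Give $\xi$ the coordinates $x_i\log\mathrm N\fa_i$, together with $\log|\xi|$ if $F$ is a real quadratic field. Modulo roots of unity, $\Lambda$ becomes a Euclidean lattice of rank $r\ll1$, in which the length of $\xi$ is $\asymp h(\xi)$.

We estimate its covolume $V$. The $\xi$ with $\prod\fa_i^{x_i}$ principal already give a bound in terms of the class number times the regulator of $F$, which is $\ll|\Delta|^{1/2}\log(2|\Delta|)$. Only $\fa$ and $\mathfrak b$ have unbounded norm. The congruence imposes an index of at most $p+1$, and at most $2$ if $p\mid\Delta$. Hence
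\[
V\ll n^{3/4}\log^3n\ \text{ in Case I},\qquad V\ll n\log^2n\ \text{ and }\ r\ge3\ \text{ in Case II}.
\]

For $\xi\in\Lambda$ of infinite order, Liouville's inequality gives $h(\xi)\gg\log p$ and
\begin{equation}\label{eq:one}
v_p(\xi^M-1)\ll\bigl(h(\xi)+\log|M|\bigr)/\log p\qquad(M\ne0).
\end{equation}
If $r=1$, then $\eta^{12}=\xi^M$ with $h(\xi)\ll V$ and $|M|\ll n\log n$. So \eqref{eq:one} contradicts \eqref{eq:close}.

Let $r\ge2$ and put $\vartheta=1/(r-1)$. Project the lattice along $\eta$ and apply Minkowski's theorem. This yields a sublattice of rank two that contains $\eta$ and has covolume $\ll(n\log n)^{1-\vartheta}V^\vartheta$. A reduced basis of it gives
\[
\eta^{12}=\xi_1^{b_1}\xi_2^{b_2},\qquad|b_i|\ll n\log n,\qquad h(\xi_1)h(\xi_2)\ll(n\log n)^{1-\vartheta}V^\vartheta .
\]
Apply (T1), or \eqref{eq:one} if some $b_i$ is zero. Together with \eqref{eq:close} this gives
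\[
n\ll\frac{\log^2n}{\log^4p}\,(n\log n)^{1-\vartheta}V^\vartheta .
\]
The right side is $\ll n^{1-\vartheta/5}$ in Case I, and $\ll n(\log n)^{-1/2}$ in Case II. Both are impossible for large $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Suppose that $\Gal(f_0)\ne S_N$. The group is transitive by Lemma~\ref{lem:ab} and contains a transposition by Theorem~\ref{thm:transp}. By Jordan's theorem it is imprimitive. Take a block system with $d,m\ge2$ and $d$ minimal. Let $K_i$ be the fixed field of the stabilizer of $B_i$, and put $K=K_1$.

The $K_i$ are the conjugates of $K$, and they have degree $d$. We have $\beta_i\in K_i\subset\Q(\alpha)$ for every $\alpha\in B_i$. By minimality, $K$ has no subfields other than $\Q$ and itself. A transposition preserves every block, so by Corollary~\ref{cor:inertia}, $K$ is unramified away from $ab$. We will show that $d$ is bounded, and we begin with a weak bound.

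\begin{lemma}\label{lem:weak}
We have $d\ll(\log n)^{36}$.
\end{lemma}
\begin{proof}
Let $\alpha\ne\alpha'$ lie in the same block. They have the same positive height, so if they are multiplicatively dependent then $\alpha'=\zeta\alpha^{\pm1}$ for a root of unity $\zeta$. The equation $f(\alpha')=0$ then places $(X,Y)$ on a second line, or on a conic, over $\Q(\zeta)$. This curve meets $X+aY+b=0$ in at most two points. So $\alpha$ has degree at most $2$ over $\Qab$, contrary to Lemma~\ref{lem:ab}.

Thus $\alpha$ and $\alpha'$ are independent. They have height $\ll1/n$ and generate a field of degree at most $Nm$. Now (T2) gives $m\gg n/(\log n)^{36}$.
\end{proof}

\begin{lemma}\label{lem:large}
If $|b|\ge2$ and $\min(k,l)\ge(\log n)^{200}$, then $d\ll1$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:energy}(2), each $\beta_i/\beta_1$ has height $\ll(\log n)^{-81}$. Its degree is at most $d^2\ll(\log n)^{72}$, so by (T2) it is a root of unity. Since $\prod\beta_i=\pm b$, some power of $\beta_1$ is rational.

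If $\beta_1\in\Q$, then $|\beta_1|^d=|b|$ and $d\le\log_2|b|$. Otherwise some power $\beta$ of $\beta_1$ is irrational and satisfies $\beta^q\in\Q$ for a prime $q$. Then $K=\Q(\beta)$, so $d\le q$. The normal closure of $K$ contains $\zeta_q$ and is unramified away from $ab$. Hence $q=2$ or $q\mid ab$.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose that $|b|\ge2$ and $\min(k,l)<(\log n)^{200}$, or that $|b|=1$, $|a|\ge3$ and $\min(k,l)=1$. Then $d\ll1$.
\end{lemma}
\begin{proof}
Let $p\mid ab$. By the Newton polygon, all but $\min(k,l)$ roots have $v_p(\alpha)\le v_p(b)/\max(k,l)$. By Lemmas~\ref{lem:exc} and~\ref{lem:weak}, every block contains such a root that is not exceptional. For that root,
\[
v_p(\mathfrak D_\alpha)\le v_p(\theta)\le(1+o(1))v_p(ab).
\]
The same bound then holds for the different of $K$ at every place above $p$. So the different of $K$ divides $(ab)^2$, and $\rd K\le|ab|^{1+o(1)}$. If $|ab|\le22$, we conclude by (T3).

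In general, $\beta_1$ is not a root of unity. If $|b|\ge2$, this is because its norm is $\pm b$. In the other case, Rouch\'e's theorem puts $k$ roots inside the unit circle and $l$ outside. So some block lies entirely on one side, and $|\beta_i|\neq1$ for that block. Now (T4) gives $1\ll h(\beta_1)\le mh(\alpha)\ll1/d$.
\end{proof}

When $b=\pm1$, the norm $\beta_1$ may be a root of unity. In this case we control the ramification of $K$ directly.

\begin{lemma}\label{lem:unit}
Let $b=\pm1$. Then $K$ is unramified at every odd prime. Moreover $v_2(\rd K)\le v_2(\gcd(a,n))$, and $v_2(\rd K)\le2$ if $b=-1$.
\end{lemma}
\begin{proof}
Let $p\mid a$, and put $\varepsilon=v_p(a)$ and $r=v_p(n)$. All roots are units. By \eqref{eq:theta}, a non-exceptional root has $v_p(\theta)\le\min(r,\varepsilon)$. Every block contains such a root, so $v_p(\rd K)\le\min(r,\varepsilon)$. It remains to treat two cases: $p$ odd with $r\ge1$, and $p=2$ with $b=-1$ and $\min(r,\varepsilon)\ge3$.

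Put $s=\min(r,\varepsilon-1)$ in the first case and $s=\min(r,\varepsilon-2)$ in the second, and let $w=p^s$. Then $\varepsilon-s>1/(p-1)$. So the binomial series
\[
\Psi(x)=-b\,(1+abx^k)^{1/w}\in\Z_p[[x]]
\]
converges on the closed unit disk and is congruent to $-b$ modulo $p^{\varepsilon-s}$. We have
\[
f=x^n-\Psi^w=\prod_{\zeta^w=1}(x^{n/w}-\zeta\Psi).
\]
Call a root \emph{principal} if it is a zero of $\Phi=x^{n/w}-\Psi$. By Weierstrass preparation there are $n/w$ principal roots.

Principal roots have $v_p(\alpha^{n/w}+b)\ge\varepsilon-s$, while for the other roots this valuation is at most $1/(p-1)$. Since $w\le|a|$, Proposition~\ref{prop:energy}(3) and Lemmas~\ref{lem:exc} and~\ref{lem:weak} show that every block contains at least $m/(2w)$ principal non-exceptional roots. Call these roots \emph{good}. At a good root, $f'(\alpha)$ is a unit times $w\Phi'(\alpha)$. Hence
\begin{equation}\label{eq:diff}
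v_p(\mathfrak D_\alpha)\le v_p(\Phi'(\alpha))\le\min(r,\varepsilon)-s.
\end{equation}
The right side is at most $2$ for $p=2$, and it is $0$ for odd $p$ with $r<\varepsilon$. This settles those cases.

Now let $p$ be odd and $r\ge\varepsilon$, so that the right side of \eqref{eq:diff} is $1$. Write $n=wqn'$ with $q=p^{r-s}\ge p$. Let $E$ be the maximal unramified extension of $\Q_p$. Write a good root as $\alpha=\zeta(1+\pi)$, where $v_p(\pi)>0$ and $\zeta\in E$ is a root of unity of order prime to $p$. Then $\zeta^{n/w}=-b$. Since $\Phi\equiv(x^{n'}+b)^q\pmod p$, at most $q$ principal roots share the same $\zeta$.

The equation $\Phi(\alpha)=0$ gives
\[
(1+\pi)^q=\bigl(1+ab\zeta^k(1+\pi)^k\bigr)^{1/(wn')}\equiv1+p\kappa(1+\pi)^k\pmod{p^2},
\]
where $\kappa=ab\zeta^k/(pwn')$ is a unit. Therefore $v_p(\pi)=1/q$. So $E(\alpha)$ has degree $q$ over $E$, with uniformizer $\pi$, and
\begin{equation}\label{eq:AB}
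\pi^q/p\equiv\kappa+(k\kappa-q/p)\,\pi\pmod{\pi^2}.
\end{equation}

Suppose that $M=EK_i$ is larger than $E$. It lies in $E(\alpha)$ for every good $\alpha\in B_i$. So it is wildly ramified, and its different has valuation at least $1$. By \eqref{eq:diff}, $E(\alpha)/M$ has trivial different, and hence $E(\alpha)=M$. In particular $q\le d$.

For any uniformizer $\pi$ of $M$, write $\pi^q/p\equiv A+B\pi\pmod{\pi^2}$ with $A,B\in\overline{\mathbb F}_p$. Multiplying $\pi$ by a unit with residue $u$ replaces $(A,B)$ by $(u^qA,u^{q-1}B)$. So $J=B^q/A^{q-1}$ depends only on $M$. By \eqref{eq:AB}, the residue of $\kappa$ satisfies the equation
\[
(k\kappa-q/p)^q=J\kappa^{q-1},
\]
which has degree $q$ because $p\nmid k$. The residue of $\kappa$ determines $\zeta^k$, and hence $\zeta$. Thus $B_i$ contains at most $q^2\le d^2$ good roots. This is less than $m/(2w)$ by Lemma~\ref{lem:weak}, a contradiction. So every $K_i$ lies in $E$.
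\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $|b|\ge2$, then Lemmas~\ref{lem:large} and~\ref{lem:small} bound $d$. If $b=-1$, or if $b=1$ and $32\nmid\gcd(a,n)$, then Lemma~\ref{lem:unit} gives $\rd K\le16$, and (T3) bounds $d$. In the remaining case we have $b=1$, $32\mid a$ and $\min(k,l)=1$, so Lemma~\ref{lem:small} applies.

Thus $K$ has bounded degree and is unramified away from $ab$. By Hermite's theorem it belongs to a finite set that depends only on $a$ and $b$. But $f_0$ has the proper factor $\prod_{\alpha\in B_1}(x-\alpha)$ over $K$. For large $n$ this contradicts Theorem~\ref{thm:irr}.
\end{proof}

\begin{remark}\label{rem:left}
Suppose $b=1$ and $32\mid\gcd(a,n)$. Our proof shows that, for fixed $a$, an infinite sequence of counterexamples would give subfields unramified away from $2$ whose degrees $d$ divide $n$, tend to infinity, and are $O((\log n)^{36})$. We have not been able to exclude such subfields. They would be excluded if the second inequality in (T2) held without the logarithm, as the two-dimensional Lehmer conjecture predicts.
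\end{remark}

\end{document}
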